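\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Ht}{{\rm ht}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fM}{\mathfrak{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Small Solutions of Systems of Quadratic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f_1,\ldots,f_r\in\Z[x_1,\ldots,x_n]$ be quadratic polynomials,
whose coefficients are bounded in modulus by an integer $H\ge 2$.  A
{\em search bound} for the system $f=(f_1,\ldots,f_r)$ is a function
of $n,r$ and $H$ which bounds the least integer solution of $f(x)=0$
whenever there is one.  Every Diophantine equation can be rewritten as
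a quadratic system, so that by the negative solution of Hilbert's
tenth problem there is no computable search bound in general.  The
problem, surveyed by Masser \cite{Mas}, is to find classes of
equations which have such a bound, and if possible a bound which is
polynomial in $H$.

For $r=1$ the position is well understood.  Cassels \cite{Cas} showed
that an isotropic form has a non-trivial zero of size
$O_n(H^{(n-1)/2})$, and Siegel \cite{Sie} treated the general
quadratic equation effectively.  When the quadratic part is
non-singular, polynomial search bounds were found by Kornhauser
\cite{Kor} for $n\ge 5$, and by Dietmann \cite{Die} for $n\ge 3$.  For
general $r$, van Ittersum \cite{vI} obtained polynomial bounds, under
smoothness hypotheses, from a quantitative form of Birch's theorem
\cite{Bir}.  For quadratic systems this needs more than $2r^2$
variables.

If the system is regarded as fixed then far fewer variables are
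required.  Rydin Myerson \cite{RM} proved the Hardy--Littlewood
formula for non-singular systems of quadratic forms with $n\ge 9r$,
and Kim and Yeon \cite{KY} have recently reached $n\ge 4r+1$, which is
the limit set by square-root cancellation.  The dependence on the
forms is not specified in these theorems, so that they do not bound
the least solution.

In this paper we establish polynomial search bounds throughout the
range $n\ge 4r+1$.  Let $Q_i$ be the quadratic part of $f_i$.  We call
$Q=(Q_1,\ldots,Q_r)$ {\em non-singular} if its Jacobian matrix has
rank $r$ at every non-trivial complex zero of $Q$.

\begin{theorem}\label{main}
Suppose that $n\ge 4r+1$ and that $Q$ is non-singular.  If $f(x)=0$
has a solution in $\Z^n$ then it has one with $|x|\le H^{\kappa}$,
where $\kappa$ is a computable constant depending only on $n$.
\end{theorem}

Nothing is assumed about the linear and constant terms.  In particular
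the variety $f=0$ may be singular.  The substitution $x=b+qy$ gives a
version with congruence conditions.

\begin{corollary}
Under the same hypotheses, any residue class modulo $q$ which contains
an integer solution contains one with $|x|\le(qH)^{\kappa'}$, where
$\kappa'$ depends only on $n$.
\end{corollary}

For forms one wants a non-trivial zero, and here we can give an
explicit exponent.

\begin{theorem}\label{hom}
Suppose that $n\ge 4r+1$, that $Q$ is non-singular, and that $Q$ has
non-trivial zeros over $\R$ and over every $\Q_p$.  Then $Q$ has a
zero $x\in\Z^n$ with
\[0<|x|\ll_n H^{E},\qquad E=n^9\,2^r\binom{n}{r}.\]
For every $r\ge 2$ and $n\ge 4r+1$ the assertion becomes false if $E$
is replaced by a number less than $2^{r-1}-1$.
\end{theorem}

Thus for $n=4r+1$ the best possible exponent lies between $2^{r-1}-1$
and $O(19^r)$, and so grows exponentially with $r$.  We have not tried
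to optimize the powers of $n$.

Both theorems rest on a uniform asymptotic formula.  Put
$w(x)=\exp(-\pi|x|^2)$ and
\[N(P)=\sum_{x\in\Z^n,\ f(x)=0}w(x/P).\]

\begin{theorem}\label{asy}
Suppose that $n\ge 4r+1$ and that $Q$ is non-singular.  Then for
$P\ge P_0(n)$ we have
\[N(P)=P^{n-2r}\left\{\fS\fJ+O_n\bigl(H^{3n^6}P^{-1/(8n^2)}\bigr)\right\},\]
where $\fS$ and $\fJ$ are the singular series and singular integral
defined in \S 3.
\end{theorem}

The outline of the proof of Theorem \ref{asy} is that of Kim and Yeon
\cite{KY}.  One bounds the exponential sum by the height of a lattice,
as in the work of G\"otze \cite{Got} and of Buterus, G\"otze, Hille
and Margulis \cite{BGHM}, and estimates a moment of the height by the
method of Eskin, Margulis and Mozes \cite{EMM}.  This moment controls
both the minor arcs and the convergence of $\fS$ and $\fJ$.  The
method needs a mean value inequality for a single multivector, which
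is derived in \cite{KY} from sublevel set estimates, for exponents
below $2r/n$.

Our main new ingredient is Lemma \ref{key}, which gives such an
inequality at the exponent $2r/n$ itself, with a constant independent
of the forms.  It is a real counterpart of a result of Heath-Brown
\cite[\S 2]{HB}, who used a tangent space calculation to show that,
for the reduction of a minimized $p$-adic system, the forms of rank
$\rho$ in the pencil lie in families of dimension at most $2r\rho/n$.
We calculate the tangent map of a family of subspaces, and bound its
Jacobian from below by means of the discriminant.  (For invariants as
a measure of curvature, compare Gressman \cite{Gre}.)  The uniformity
in the forms comes from the fact that the discriminant is a non-zero
integer.

From now on we assume that $n\ge 4r+1$ and that $Q$ is non-singular.
Implied constants depend only on $n$, and are computable.

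\section{Geometric Estimates}

For $\alpha\in\R^r$ let $M_\alpha$ be the symmetric matrix for which
$\alpha\cdot Q(x)=\frac12x^TM_\alpha x$.  Its operator norm satisfies
$\|M_\alpha\|\ll H|\alpha|$.

A system $Q$ is singular precisely when the hypersurface
$\lambda\cdot Q(x)=0$ in $\Proj^{r-1}\times\Proj^{n-1}$ is singular.
Since $r\le n$, the singular systems are the zeros of an irreducible
integral form $\Delta$ in the coefficients, the discriminant; see
\cite[Chapter 13]{GKZ}.  Let $d$ be its degree.  Its zero set is
invariant under ${\rm GL}_r\times{\rm GL}_n$, and on considering
scalar matrices we find that
\begin{equation}\label{inv}
|\Delta(h\circ Q\circ g)|=|\det h|^{d/r}\,|\det g|^{2d/n}\,|\Delta(Q)|.
\end{equation}
For our system we have $1\le|\Delta(Q)|\ll H^d$.

To bound $d$ we take a generic line of systems, parametrized by
$t\in\Proj^1$.  It has $d$ singular members.  By biduality each has a
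unique singular point $(\lambda,x)$, and we may suppose that
$x_n\ne0$.  In view of Euler's identity these points are isolated
solutions, in $\Proj^1\times\Proj^{r-1}\times\Proj^{n-1}$, of the $r$
equations $Q_i=0$ and the $n-1$ equations
$\partial(\lambda\cdot Q)/\partial x_j=0$ with $j<n$.  By B\'ezout's
Theorem $d$ is at most the coefficient of $t\lambda^{r-1}x^{n-1}$ in
$(t+2x)^r(t+\lambda+x)^{n-1}$, whence
\begin{equation}\label{deg}
d\le n2^r\binom{n-1}{r-1}=r2^r\binom nr.
\end{equation}

Our first use of the discriminant is to show that $Q$ cannot be very
close to a singular system.

\begin{lemma}\label{dist}
For any unit vectors $u\in\R^n$ and $\alpha\in\R^r$ we have
\[|Q(u)|+|M_\alpha u|\gg H^{1-d}.\]
\end{lemma}

Call the left-hand side $\varepsilon$, and assume as we may that
$\varepsilon\le1$.  The vector $z=M_\alpha u-2(\alpha\cdot Q(u))u$ is
orthogonal to $u$.  The system
\[Q'(x)=Q(x)-(u\cdot x)^2Q(u)-(z\cdot x)(u\cdot x)\alpha\]
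therefore vanishes at $u$, as does the gradient of $\alpha\cdot Q'$.
Hence $\Delta(Q')=0$.  The coefficients of $Q-Q'$ are
$O(\varepsilon)$, so that
$1\le|\Delta(Q)-\Delta(Q')|\ll H^{d-1}\varepsilon$, as required.

The second consequence involves neither $H$ nor $d$.

\begin{lemma}\label{semi}
Let $g_1,g_2\in{\rm GL}_n(\R)$ and $h\in{\rm GL}_r(\R)$, and suppose
that $\|g_2^TM_{h\beta}\,g_1\|\le|\beta|$ for all $\beta\in\R^r$.  Then
\[|\det h|^{1/r}\,|\det g_1\det g_2|^{1/n}\ll1.\]
\end{lemma}

Choose a basis $e_1,\ldots,e_n$ which is orthogonal for both of the
Euclidean norms $|g_1^{-1}x|$ and $|g_2^{-1}x|$.  Let $e_i$ have
lengths $\lambda_i$ and $\mu_i$ in these norms, scaled so that
$\lambda_i\mu_i=1$.  The matrix $g$ with columns $e_i$ then has
$(\det g)^2=|\det g_1\det g_2|$.  Since $M_{h\beta}$ is symmetric we
have
\[|e_j^TM_{h\beta}e_i|\le|\beta|\min(\lambda_i\mu_j,\lambda_j\mu_i)
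\le|\beta|.\]
Thus $h^T\circ Q\circ g$ has bounded coefficients, and hence bounded
discriminant.  The lemma now follows from (\ref{inv}).

\bigskip

We define linear maps of $\R^{2n}=\R^n\times\R^n$, of determinant 1, by
\[a_K(x,y)=(K^{-1}x,Ky),\qquad u_\alpha(x,y)=(x,y+M_\alpha x).\]
They satisfy $u_\alpha u_\beta=u_{\alpha+\beta}$ and
$a_Ku_\alpha=u_{K^2\alpha}a_K$.  They also act on the exterior powers
of $\R^{2n}$, which carry the usual Euclidean norms.  We write
\[\theta=2r/n,\qquad\Omega=[-1/H,1/H]^r.\]

\begin{lemma}\label{key}
For any $K\ge1$ and any non-zero decomposable
$v\in\bigwedge^k\R^{2n}$ we have
\[\int_\Omega\|a_Ku_\alpha v\|^{-\theta}\,d\alpha\ll\|v\|^{-\theta}.\]
\end{lemma}

The cases $k=0$ and $k=2n$ are trivial.  Otherwise let $L_\alpha$ be
the subspace corresponding to $a_Ku_\alpha v$, and let $\Pi_\alpha$ be
the orthogonal projection onto it.  We put
\[\Phi(\alpha)=(H\alpha,\Pi_\alpha),\qquad
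J(\alpha)=\det(D\Phi^TD\Phi)^{1/2}.\]
The coordinates of $\Phi$ are rational functions of degree $O(1)$,
bounded by 1 on $\Omega$.  Any $r$ of them define a map into
$[-1,1]^r$ which, by B\'ezout's Theorem, is at most $O(1)$-to-one on
the set where its Jacobian is non-zero.  By the Cauchy--Binet formula
$J$ is at most the sum of the moduli of these Jacobians, so that
\begin{equation}\label{vol}
\int_\Omega J(\alpha)\,d\alpha\ll1.
\end{equation}
Since $\|u_\alpha v\|\gg\|v\|$ on $\Omega$, it remains to show that
\begin{equation}\label{jac}
\rho^{\theta}\ll J(\alpha),\qquad\mbox{where}\quad
\rho=\frac{\|u_\alpha v\|}{\|a_Ku_\alpha v\|}.
\end{equation}

Fix $\alpha$ and set $T=K^2$.  We have
$L_{\alpha+t\beta}=(I+tN_\beta)L_\alpha$, where
$N_\beta(x,y)=(0,TM_\beta x)$.  For $z\in L_\alpha$ we differentiate
the relation $\Pi_{\alpha+t\beta}(I+tN_\beta)z=(I+tN_\beta)z$ at
$t=0$, and obtain
\[(\partial_\beta\Pi_\alpha)z=(I-\Pi_\alpha)N_\beta z.\]
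Take orthonormal bases of $L_\alpha$ and $L_\alpha^\perp$, and write
them as the columns of block matrices $\binom{X}{Y}$ and
$\binom{X'}{Y'}$, each block having $n$ rows.  In these bases the map
above has matrix $TY'^TM_\beta X$.  The $n\times n$ matrices
\[F=(XX^T)^{1/2},\qquad G=(Y'Y'^T)^{1/2}\]
have norm at most 1, and
$T\|GM_\beta F\|=T\|Y'^TM_\beta X\|\le\|\partial_\beta\Pi_\alpha\|$.
If we set $g_1=K(F+T^{-1}I)$ and $g_2=K(G+T^{-1}I)$ it follows that
\[\|g_2^TM_\beta g_1\|\le\|\partial_\beta\Pi_\alpha\|+3\|M_\beta\|
\ll|D\Phi\,\beta|.\]
We may therefore apply Lemma \ref{semi}, taking $h$ to be a small
constant multiple of $(D\Phi^TD\Phi)^{-1/2}$.  This yields
\begin{equation}\label{low}
\left\{T^n\det(F+T^{-1}I)\det(G+T^{-1}I)\right\}^{r/n}\ll J(\alpha).
\end{equation}

Now $\rho$ is the factor by which $a_K^{-1}$ multiplies volumes in
$L_\alpha$.  The matrices $X^TX$ and $XX^T$ have the same non-zero
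eigenvalues, so that
\begin{eqnarray*}
\rho^2&=&\det(TX^TX+T^{-1}Y^TY)\le T^k\det(X^TX+T^{-2}I)\\
&=&T^{2n-k}\det(F^2+T^{-2}I).
\end{eqnarray*}
Thus $\rho\le T^{n-k/2}\det(F+T^{-1}I)$.  Since $a_K$ is symmetric and
has determinant 1, the number $\rho$ is also the factor by which $a_K$
multiplies volumes in $L_\alpha^\perp$.  The same calculation, with
$Y'$ in place of $X$ and $2n-k$ in place of $k$, gives
$\rho\le T^{k/2}\det(G+T^{-1}I)$.  On multiplying these two bounds we
see that (\ref{low}) implies (\ref{jac}), and Lemma \ref{key} is
proved.

\bigskip

We pass from multivectors to lattices.  If $\Lambda\subset\R^{2n}$ is
a lattice and $\Gamma$ is a subgroup, we write $|\Gamma|$ for the
covolume of $\Gamma$ in its real span, with $|\{0\}|=1$.  We define
\[\Ht(\Lambda)=\max_{\Gamma\subseteq\Lambda}|\Gamma|^{-1},\qquad
\Lambda_\alpha=a_Pu_\alpha\Z^{2n}.\]
The exterior algebra of $\R^n\times\R^n$ is the orthogonal sum of its
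components of bidegree $(i,j)$, on which $a_P$ acts as multiplication
by $P^{j-i}$.  For a non-zero integral $k$-vector $v$, the non-zero
component with least $j$ is unchanged by $u_\alpha$.  If this
component has bidegree $(i,j)$ then
\begin{equation}\label{lead}
\|a_Pu_\alpha v\|\ge P^{j-i}.
\end{equation}
In particular $\Ht(u_\alpha\Z^{2n})=1$, and
$\Ht(\Lambda_\alpha)\le P^n$ for $P\ge1$.

\begin{lemma}\label{mom}
For $P\ge P_0(n)$ we have
\[\int_{[0,1]^r}\Ht(\Lambda_\alpha)^\theta\,d\alpha
\ll H^{12rn^5}P^{1/(8n^2)}.\]
\end{lemma}

We use the argument of \cite{EMM}, with a weighted maximum as in
Benoist and Quint \cite{BQ}.  Put $m=12n^5$ and $K=P^{1/m}$, so that
we may assume $K\ge2$.  There is an $\omega$ with $1<\omega\ll K^n$
such that, for $\alpha\in\Omega$, the map $a_Ku_\alpha$ changes every
covolume by a factor between $\omega^{-1}$ and $\omega$.  Set
\[\psi(\Gamma)=\omega^{-3k(2n-k)}|\Gamma|^{-1}\quad
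(k={\rm rank}\,\Gamma),\qquad
\Psi(\Lambda)=\max_{\Gamma\subseteq\Lambda}\psi(\Gamma).\]
The maximum defining $\Psi(a_Ku_\alpha\Lambda)$ is attained at the
image of a primitive subgroup $\Gamma\subseteq\Lambda$ satisfying
$\psi(\Gamma)\ge\omega^{-2}\Psi(\Lambda)$.

There is at most one such subgroup of each rank.  Indeed, if $\Gamma$
and $\Gamma'$ were two of rank $k$, then $\Gamma\cap\Gamma'$ and
$\Gamma+\Gamma'$ would have ranks $k-j$ and $k+j$ for some $j\ge1$.
The standard inequality
$|\Gamma\cap\Gamma'|\,|\Gamma+\Gamma'|\le|\Gamma|\,|\Gamma'|$ would
then produce the contradiction
\[\Psi(\Lambda)^2\ge\psi(\Gamma\cap\Gamma')\psi(\Gamma+\Gamma')
\ge\omega^{6j^2}\psi(\Gamma)\psi(\Gamma')\ge\omega^2\Psi(\Lambda)^2.\]
It now follows from Lemma \ref{key} that, for any lattice $\Lambda$,
the average of $\Psi(a_Ku_\alpha\Lambda)^\theta$ over $\Omega$ is
$O(H^r\Psi(\Lambda)^\theta)$.

We apply this $m$ times, starting with a lattice
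$u_{\alpha_0}\Z^{2n}$, for which $\Psi\le1$.  Thus if
$\alpha_1,\ldots,\alpha_m$ are independent and uniformly distributed
in $\Omega$, and
\[\alpha=\alpha_0+\alpha_1+K^{-2}\alpha_2+\ldots+K^{2-2m}\alpha_m,\]
then $\Psi(\Lambda_\alpha)^\theta$ has mean $O(H^{rm})$.  Since
$K\ge2$, the distribution of $\alpha$ has density $(H/2)^r$ on the
cube of side $1/H$ centred at $\alpha_0$.  We can cover $[0,1]^r$ with
$H^r$ such cubes, whence
\[\int_{[0,1]^r}\Psi(\Lambda_\alpha)^\theta\,d\alpha\ll H^{rm}.\]
Finally $\Ht\le\omega^{3n^2}\Psi$, and
$\omega^{3n^2\theta}\ll K^{6rn^2}\le P^{1/(8n^2)}$.  This proves the
lemma.

\section{Counting Solutions}

We write $e(t)=\exp(2\pi it)$, so that
\[N(P)=\int_{[0,1]^r}S(\alpha)\,d\alpha,\qquad
S(\alpha)=\sum_{x\in\Z^n}w(x/P)e(\alpha\cdot f(x)).\]
Let $\fM(W)$ be the set of $\alpha\in\R^r/\Z^r$ for which
$|\alpha-a/q|_\infty\le WP^{-2}$, for some $a\in\Z^r$ and some
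positive integer $q\le W$.

\begin{lemma}\label{weyl}
For $P\ge1$ we have $|S(\alpha)|^2\ll P^n\Ht(\Lambda_\alpha)$.
Moreover if $1\le W\le P$ and $\alpha\notin\fM(W)$ then
$\Ht(\Lambda_\alpha)\ll H^rP^n/W$.
\end{lemma}

We expand $|S(\alpha)|^2$ as a sum over pairs $x+h,x$.  For fixed $h$
the phase is $x^TM_\alpha h$ plus a constant, and the weight is
\[\exp\left(-\frac{\pi|h|^2}{2P^2}\right)
\exp\left(-\frac{2\pi|x+h/2|^2}{P^2}\right).\]
Poisson summation in $x$ then shows that
\[|S(\alpha)|^2\ll P^n\sum_{z\in\Lambda_\alpha}\exp(-\pi|z|^2/2).\]
If $\Lambda_\alpha$ has successive minima $s_i$, the number of its
points in a ball of radius $t\ge1$ is
$\ll t^{2n}\prod_i\max(1,s_i^{-1})\le t^{2n}\Ht(\Lambda_\alpha)$.
This gives the first assertion.

For the second we write $\Ht(\Lambda_\alpha)=P^n/Z$, and may assume
that $Z<P$.  There is a non-zero integral decomposable $v$ with
$\|a_Pu_\alpha v\|=ZP^{-n}$, and in (\ref{lead}) we must have
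$(i,j)=(n,0)$.  Hence $v$ is the exterior product of the columns of an
integer matrix $\binom XY$, with square blocks and
$1\le|\det X|\le Z$.  Up to sign, the coordinates of $u_\alpha v$ of
bidegree $(n-1,1)$ are the entries of $(\det X)(M_\alpha+YX^{-1})$.
The entries of $M_\alpha+YX^{-1}$ therefore have modulus at most
$ZP^{-2}$.  The forms $Q_i$ are linearly independent, so that some $r$
entries of $M_\alpha$ are independent integral linear forms in
$\alpha$, with coefficients $O(H)$.  On solving for $\alpha$ we find
that $\alpha\in\fM(CH^rZ)$ with $C\ll1$.  Thus $W<CH^rZ$, as required.

\bigskip

We now take $P=W^{2n}$, with $W$ large.  Off $\fM(W/2)$ the lemma
shows that $P^{-n}|S(\alpha)|\ll\min\{1,(H^r/W)^{1/2}\}$.  Since
$1-2\theta\ge1/n$ we have
\[P^{-n}|S(\alpha)|\ll(H^r/W)^{1/(2n)}
\bigl(P^{-n}\Ht(\Lambda_\alpha)\bigr)^\theta\]
there.  Lemma \ref{mom} then yields
\begin{equation}\label{minor}
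\int_{\alpha\notin\fM(W/2)}|S(\alpha)|\,d\alpha
\ll H^{3n^6}W^{-1/(4n)}P^{n-2r}.
\end{equation}

To handle the major arcs we define
\[S_{a,q}=q^{-n}\sum_{z\,({\rm mod}\,q)}e(a\cdot f(z)/q),\qquad
I(\gamma)=\int_{\R^n}w(x)e(\gamma\cdot Q(x))\,dx.\]
Sums over $a$ will run over vectors modulo $q$ with
$(a_1,\ldots,a_r,q)=1$.  Suppose that $q\le W$ and
$|\gamma|_\infty\le W$.  In $S(a/q+P^{-2}\gamma)$ we may replace
$P^{-2}\gamma\cdot f$ by $P^{-2}\gamma\cdot Q$, with error
$O(HWP^{n-1})$.  We then split the sum into residue classes modulo
$q$.  Each class gives a Riemann sum of mesh $q/P$ for $I(\gamma)$,
whose integrand has gradient $O(HWe^{-|x|^2})$.  Hence
\begin{equation}\label{major}
S(a/q+P^{-2}\gamma)=P^n\left\{S_{a,q}I(\gamma)+O(HW^2/P)\right\}.
\end{equation}
The arcs making up $\fM(W)$ are disjoint, and have total measure
$O(W^{2r+1}P^{-2r})$.  Since $2r+3\le n$, the error term in
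(\ref{major}) contributes $O(HW^{-n}P^{n-2r})$ to the integral over
$\fM(W)$.

If we integrate the modulus of (\ref{major}) over
$\fM(W)\setminus\fM(W/2)$ and compare with (\ref{minor}), we see that
the part of $\sum_q\sum_a\int|S_{a,q}I(\gamma)|\,d\gamma$ with
$W/2<\max(q,|\gamma|_\infty)\le W$ is $O(H^{3n^6}W^{-1/(4n)})$.  This
statement does not involve $P$, and holds for every large $W$.  A
dyadic summation therefore gives
\begin{equation}\label{tail}
\sum_q\sum_a\int_{\max(q,|\gamma|_\infty)>W}|S_{a,q}I(\gamma)|\,d\gamma
\ll H^{3n^6}W^{-1/(4n)}.
\end{equation}
It follows that
\[\fS=\sum_{q=1}^\infty\sum_aS_{a,q}\qquad\mbox{and}\qquad
\fJ=\int_{\R^r}I(\gamma)\,d\gamma\]
converge absolutely.  Theorem \ref{asy} is now a consequence of
(\ref{minor}), (\ref{major}) and (\ref{tail}).

For later use we note that $I(\gamma)=1+O(H|\gamma|)$, so that
$\int|I(\gamma)|\,d\gamma\gg H^{-r}$.  Thus (\ref{tail}) also shows
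that
\begin{equation}\label{stail}
\sum_{q>W}\sum_a|S_{a,q}|\ll H^{4n^6}W^{-1/(4n)}.
\end{equation}

\section{Deduction of the Search Bounds}

We need lower bounds for $\fJ$ and $\fS$.

\begin{lemma}\label{real}
If $Q$ has a non-trivial real zero then $\fJ\gg H^{-nd}$.
\end{lemma}

Since $I$ is integrable, the image of the measure $w(x)\,dx$ under $Q$
has a continuous density, whose value at the origin is $\fJ$.  Let $u$
be a zero of length 1, and let $V$ be the span of the vectors
$M_\alpha u$.  By Lemma \ref{dist} the derivative of $Q$ at $u$ maps
$V$ isomorphically onto $\R^r$, with least singular value
$\sigma\gg H^{1-d}$.

Put $\delta=cH^{-d}$, where $c>0$ is a small constant, and take
$y\in V^\perp$ with $|y|\le\delta$.  Consider the map
$z\mapsto Q(u+y+z)$ on the ball $|z|\le\delta$ in $V$.  Its derivative
differs from that of $Q$ at $u$ by $O(H\delta)$, which is at most
$\sigma/2$.  Its image therefore contains the ball of radius
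$\sigma\delta/2$ about $Q(u+y)$.  However $Q(u+y)=Q(y)\ll H\delta^2$,
so that for small $c$ the image contains the ball of radius
$\sigma\delta/4$ about the origin.  The Jacobian of the map is
$O(H^r)$, and $w\gg1$ at all the points involved.  On integrating over
$y$ we obtain $\fJ\gg\delta^{n-r}H^{-r}\gg H^{-nd}$.

\bigskip

For a solution $x\in\Z_p^n$ of $f(x)=0$, let $e_p(x)$ be the least
$p$-adic valuation of an $r\times r$ minor of the Jacobian matrix of
$f$ at $x$.  We call $x$ non-singular if $e_p(x)$ is finite.

\begin{lemma}\label{series}
There is a constant $p_0=p_0(n)$ with the following property.  Let $D$
be a positive multiple of $p_0!\,\Delta(Q)$, and suppose that for each
prime $p\mid D$ there is a solution $x\in\Z_p^n$ with
$e_p(x)\le v_p(D)$.  Then $\fS\gg H^{-1}D^{-3n}$.
\end{lemma}

As usual we have $\fS=\prod_p\sigma_p$, where
\[\sigma_p=\sum_{j\ge0}\sum_aS_{a,p^j}
=\lim_{j\to\infty}p^{-j(n-r)}
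\#\{x\ ({\rm mod}\ p^j):f(x)\equiv0\ ({\rm mod}\ p^j)\}.\]
Suppose first that $p\mid D$, and choose a minor of valuation
$e=e_p(x)$.  By Hensel's Lemma we may alter the $n-r$ coordinates
outside this minor by arbitrary multiples of $p^{2e+1}$, and still
solve for the others.  Hence $\sigma_p\ge p^{-(2e+1)n}$, and these
primes contribute a factor at least $D^{-3n}$.

Now let $p\nmid D$.  If $p_0$ is large enough then $\Delta$ detects
singularity in characteristic $p$, so that $Q$ is non-singular over
$\overline{\F}_p$.  For non-zero $\alpha\in\F_p^r$ the kernel of
$M_\alpha$ has dimension less than $r$.  Otherwise, since
$\alpha\cdot Q$ vanishes on it, the kernel would contain a non-trivial
zero of $Q$ over $\overline{\F}_p$, and this zero would be singular.
Thus $M_\alpha$ has rank at least $3r+2$, and
$|S_{\alpha,p}|\le p^{-(3r+2)/2}$.  It follows that $f$ has
$p^{n-r}(1+O(1/p))$ zeros in $\F_p^n$.  The singular locus of $f=0$
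has no points at infinity, so that it consists of $O(1)$ points.
Hensel's Lemma then gives $\sigma_p\ge1-C/p$ with $C\ll1$, and we may
take $p_0\ge2C$.

By (\ref{stail}) there is a $W\ll H^{16n^7}$ for which
$\sum_{p>W}|\sigma_p-1|\le\frac12$.  The primes $p\nmid D$ therefore
contribute a factor $\gg(\log W)^{-O(1)}\gg H^{-1}$, and the lemma
follows.

\bigskip

Suppose now that $\fS\fJ\ge1/B$ for some $B\ge1$.  We take
$P=(CBH^{3n^6})^{8n^2}$ with a large constant $C$, and find from
Theorem \ref{asy} that $N(P)\ge P^{n-2r}/(2B)\ge P$.  The vectors with
$x=0$ or $|x|>P^2$ contribute $O(1)$ to $N(P)$.  There is therefore an
integer solution with
\begin{equation}\label{small}
0<|x|\ll(BH^{3n^6})^{16n^2}.
\end{equation}

To prove the upper bound in Theorem \ref{hom} we take $f=Q$.  Let
$x_0\in\Z_p^n$ be a primitive zero, and let $p^s$ be the largest
elementary divisor of the Jacobian matrix at $x_0$.  Then
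$e_p(x_0)\le rs$, and there is a primitive $\alpha\in\Z_p^r$ for which
$z=M_\alpha x_0$ is divisible by $p^s$.  Choose $b\in\Z_p^r$ and
$c\in\Z_p^n$ with $\alpha\cdot b=c\cdot x_0=1$.  Since $z\cdot x_0=0$,
the system $Q(x)-(z\cdot x)(c\cdot x)b$ has a singular zero at $x_0$.
It is congruent to $Q$ modulo $p^s$, whence $p^s\mid\Delta(Q)$.

We may thus apply Lemma \ref{series} with $D=p_0!\,|\Delta(Q)|^r$.  In
combination with Lemma \ref{real} this gives
\[\fS\fJ\gg H^{-1-3nrd-nd}\ge H^{-n^2d}.\]
The exponent of $H$ in (\ref{small}) is then $16n^4d+48n^8$.  By
(\ref{deg}), and since $2^r\binom nr\ge2n$ and $n\ge5$, this is at
most $(4n^5+24n^7)2^r\binom nr\le E$.

\bigskip

For the lower bound we use variables $x_0,\ldots,x_{r-1}$ and
$y=(y_1,\ldots,y_{n-r})$, and consider the system
\begin{eqnarray*}
Hx_0x_i&=&x_{i-1}^2+A_i(y)\qquad(1\le i\le r-1),\\
x_0x_{r-1}&=&x_{r-1}^2+A_r(y),
\end{eqnarray*}
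in which the $A_i$ are quadratic forms.  For $H\ge2$ there is no
non-trivial complex zero with $y=0$.  By Bertini's Theorem the system
with $H=2$ is therefore non-singular for generic $A_i$.  We use weak
approximation, and rescale $y$, to fix integral positive definite
forms $A_i$ with this property, which have a non-singular common zero
over $\Q_p$ for each $p<(2r)^r$.

The discriminant is then a non-zero polynomial in $H$, so that the
system is non-singular for all large $H$.  It has a non-trivial zero
over every $\Q_p$.  For $p<(2r)^r$ this is true by construction.  For
$p\ge(2r)^r$ it follows from the theorem of Heath-Brown \cite{HB} that
any $r$ quadratic forms in more than $4r$ variables over such a field
have a non-trivial common zero.  To find a real zero we set $x_0=1$
and determine $x_1,\ldots,x_{r-1}$ from the first $r-1$ equations.
Then $x_{r-1}-x_{r-1}^2-A_r(y)$ is positive at $y=0$ and negative for
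large $y$, and so vanishes somewhere.  Thus the hypotheses of Theorem
\ref{hom} hold.

Any non-trivial real zero has $x_0\ne0$, and we scale it so that
$x_0=1$.  All the $x_i$ are then positive, and the last equation shows
that $A_r(y)\le x_{r-1}\le1$.  Choose $C$, independent of $H$, so that
$A_i\le CA_r$ for all $i$, and let $H\ge C+1$.  If $i\ge1$ and
$x_i\ge x_{r-1}$ then
\[x_{i-1}^2\ge(H-C)x_i,\]
and hence $x_{i-1}\ge x_{r-1}$.  By downward induction this inequality
holds for $1\le i\le r-1$, so that $0<x_{r-1}\le(H-C)^{1-2^{r-1}}$.  A
non-trivial integer zero must therefore have
$|x_0|\ge(H-C)^{2^{r-1}-1}$.  This completes the proof of Theorem
\ref{hom}.

\bigskip

For Theorem \ref{main} the discriminant no longer controls $e_p(x)$,
since $f=0$ may have singular points.  We use the following
substitute, whose proof is postponed to \S 5.

\begin{lemma}\label{padic}
There are a positive integer $C$ and integral polynomials
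$D_1,\ldots,D_C$ in the coefficients of $f$, computable in terms of
$n$ and $r$, with the following property.  If $p$ is any prime and $f$
is a system of $r$ quadratic polynomials over $\Z_p$ with a
non-singular solution in $\Z_p^n$, then there is a solution
$x\in\Z_p^n$ with
\[e_p(x)\le C\Bigl(1+\sum_{j\le C,\ D_j(f)\ne0}v_p(D_j(f))\Bigr).\]
\end{lemma}

Let $x$ be an integer solution of $f(x)=0$.  We may assume that
$x\ne0$, and then $u=x/|x|$ satisfies $|Q(u)|\ll H/|x|$.  There are
three cases.

If $x$ is singular there is a unit vector $\alpha$ with
$|M_\alpha u|\ll H/|x|$.  Lemma \ref{dist} then shows that
$|x|\ll H^d$.

Suppose next that $Q$ has no non-trivial real zero.  Let $u_0$
minimize $|Q|$ on the unit sphere, and put $\alpha=Q(u_0)/|Q(u_0)|$.
Lagrange's condition gives $M_\alpha u_0=2|Q(u_0)|u_0$, so that
$|Q(u)|\ge|Q(u_0)|\gg H^{1-d}$ by Lemma \ref{dist}.  Again we have
$|x|\ll H^d$.

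In the remaining case Lemma \ref{real} applies, and $x$ is a
non-singular solution over every $\Z_p$.  By Lemma \ref{padic} we may
take
\[D=\Bigl(p_0!\,\Delta(Q)\prod_{j\le C,\ D_j(f)\ne0}D_j(f)\Bigr)^{2C}\]
in Lemma \ref{series}.  Thus $\fS\fJ\gg H^{-O(1)}$, and (\ref{small})
provides a solution of size $O(H^{O(1)})$.  Since $H\ge2$ the implied
constants can be absorbed into the exponent, and Theorem \ref{main}
follows.

\section{Non-singular $p$-adic Solutions in Families}

It remains to prove Lemma \ref{padic}, which we do by a compactness
argument of Ax--Kochen type.  Enumerate all the integral polynomials
in the coefficients as $D_1,D_2,\ldots$.  For a given $C$ the
assertion of the lemma is that a certain first-order sentence about
valued fields holds in every $\Q_p$.  This can be decided, by Ax
\cite{Ax}.  It is therefore enough to show that some $C$ is
admissible.

If not, then each $C$ has a counterexample over some $\Q_p$.  A
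non-principal ultraproduct of these is a henselian valued field
$(L,v)$ of characteristic zero, with valuation ring $O$, together with
a system $f$ over $O$.  There is a solution $x\in O^n$, and an
$r\times r$ minor $g$ of the Jacobian matrix with $g(x)\ne0$.  Let $k$
be the subfield of $L$ generated by the coefficients of $f$.  Let
$\Gamma$ be the smallest convex subgroup of the value group which
contains $v(k^\times)$ and the least positive value.  Every element of
$k^\times$ is a quotient of non-zero values $D_j(f)$, so that our
choice of counterexamples ensures that
\begin{equation}\label{big}
v(g(x'))\notin\Gamma\quad\mbox{whenever}\quad
x'\in O^n,\ \ f(x')=0,\ \ g(x')\ne0.
\end{equation}

Let $O'\supseteq O$ be the valuation ring obtained by reducing $v$
modulo $\Gamma$.  It is henselian and contains $k$.  Its residue field
has characteristic zero, and can therefore be lifted to a field $k'$
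with $k\subseteq k'\subseteq O'$.  We write $\pi:O'\to k'$ for the
resulting residue map.  The kernel of $\pi$ lies in $O$, so that
$\pi(O)=O\cap k'$.  This is a henselian valuation ring of $k'$, with
the non-trivial value group $\Gamma$.

Consider the irreducible variety $Z={\rm Spec}\,k'[x]$ in affine
$n$-space over $k'$.  The polynomials $f_i$ vanish on $Z$, while $g$
does not vanish identically.  Let $Z'\to Z$ be a resolution of
singularities.  Since $x$ is a generic point of $Z$ it lifts to
$Z'(L)$, and by properness it lifts to $Z'(O')$.  Applying $\pi$ we
obtain a $k'$-point of the smooth variety $Z'$, lying above $\pi(x)$.

By the implicit function theorem for henselian fields, the $k'$-points
in any neighbourhood of this point are Zariski dense in $Z'$.  Hence
there are points $x'\in Z(k')$ with $g(x')\ne0$, as close as we please
to $\pi(x)$.  Since $\pi(x)\in O^n$ we may take $x'\in O^n$.  But then
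$v(g(x'))\in v(k'^{\times})=\Gamma$, contrary to (\ref{big}).  This
contradiction establishes Lemma \ref{padic}.

\end{document}
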